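\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Will}{\mathcal W}
\newcommand{\Diss}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Var}{\mathbf V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Unconditional Toroidal Endpoints\\
for the M\"obius-Invariant Willmore Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

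\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth trajectory of the M\"obius-invariant Willmore
flow in the three-sphere has a unique varifold limit at a finite
endpoint. No uniform nonumbilicity, energy threshold, or symmetry is
assumed. The limit is an unbranched $W^{2,2}$ conformal immersion of the
torus. The marked conformal classes converge, and so do suitable
conformal parametrizations of the trajectory. The same conclusions hold
at infinite time if the dissipation length is finite, and we show that
it is finite whenever the energy falls below $8\pi$. Consequently every
nonstationary maximal trajectory with initial energy at most $8\pi$
converges to an embedded torus, without M\"obius renormalization.
\end{abstract}

\section{Introduction and main results}

\subsection{The Willmore functional and the classical flow}

An energy bound along a geometric flow usually produces limits along
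sequences of times. It does not show that these limits agree, or that
they keep the topology of the evolving surface. We settle both questions
at finite time for the M\"obius-invariant Willmore flow.

The Willmore energy of a closed immersed surface
$F\colon\Sigma\to\Sph^3\subset\R^4$, with trace mean curvature $H$ and
area measure $\mu$, is
\[
 \Will(F)=\int_\Sigma\Bigl(1+\frac14H^2\Bigr)\dd\mu .
\]
Conformal invariance allows tori of fixed energy to shrink to a point or
to converge to a round sphere. Compactness theorems therefore involve a
M\"obius normalization, and above $8\pi$ they must also allow branch
points and degenerating conformal classes \cite{KSBounds,KuwertLi}. For
the classical $L^2$-gradient flow, a finite-time singularity forces
curvature concentration \cite{KSGradient}; see \cite{DMSS,PR} for the
role of the conformal class.

\subsection{The M\"obius-invariant Willmore flow}

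Jakob \cite{JakobShort} introduced the M\"obius-invariant Willmore flow
(MIWF)
\[
 \partial_tF=-|A^0|^{-4}\nabla_{L^2}\Will(F)
\]
of umbilic-free tori; here $A^0$ is the trace-free second fundamental
form. For initial energy at most $8\pi$ he showed that each subsequential
limit at the maximal time is zero, an embedded sphere, or an embedded
torus \cite[Theorem~1.1]{Jakob}.

Ahmedou and Jakob \cite[Theorem~1.1]{AJ}, see also \cite{AJUnique}, proved
that the varifolds of a trajectory on a finite interval $[0,T)$ converge
as $t\nearrow T$, provided that
\begin{equation}\label{eq:un}
 \inf_{0<t<T}\min_\Sigma|A^0_t|^2>0. \tag{UN}
\end{equation}
They also relaxed \eqref{eq:un} to a weighted integrability condition,
and treated $T=\infty$ under \eqref{eq:un} and finite dissipation length
\cite[Propositions~4.2 and~4.4]{AJ}. Their limit is an integral varifold
which may be zero. At energy at most $8\pi$, four finite-time alternatives
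remain: failure of \eqref{eq:un}, with no conclusion about convergence, and
the three limits just listed \cite[Corollary~5.3]{AJ}. For Hopf tori they
obtained a toroidal endpoint and convergence of the conformal class at
every energy \cite[Theorems~6.6 and~8.2]{AJ}. To our knowledge these are
the strongest earlier results on finite-time endpoints.

\subsection{Finite-time geometric endpoints}

We remove \eqref{eq:un} and identify the limit. Fix a marking
$\Sigma=\R^2/\mathbb Z^2$. For $\tau$ in the upper half-plane $\HH$, put
$g_\tau=|dx+\tau\,dy|^2/\operatorname{Im}\tau$. Following \cite{KuwertLi},
a map $f\in W^{2,2}(\Sigma,\Sph^3)$ is a \emph{$\tau$-conformal immersion}
if its induced metric is $e^{2u}g_\tau$ with $u\in L^\infty$. In particular
it has no branch points. Let $\Var(f)$ be its varifold, counted with
multiplicity. Along a trajectory, $\tau_t$ is the marked conformal class
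of $F_t$, and
\[
 W(t)=\Will(F_t),\qquad W_0=W(0),\qquad W_T=\lim_{t\nearrow T}W(t).
\]

\begin{theorem}[Unconditional finite-time limit]\label{thm:main}
Let $F\colon[0,T)\times\Sigma\to\Sph^3$ be a smooth MIWF with
$0<T<\infty$. Then $\tau_t$ converges to some $\tau_T\in\HH$, and there is
a locally bi-Lipschitz $\tau_T$-conformal immersion
$f_T\in W^{2,2}(\Sigma,\Sph^3)$ with $\Will(f_T)\le W_T$ such that the
following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $t\nearrow T$, $\Var(F_t)\rightharpoonup\Var(f_T)\neq0$, and
$F_t(\Sigma)\to f_T(\Sigma)$ in Hausdorff distance.
\item There are diffeomorphisms $\varphi_t$ isotopic to the identity such
that $f_t=F_t\circ\varphi_t$ has metric $e^{2u_t}g_{\tau_t}$ with
$\sup_t\|u_t\|_\infty<\infty$, and $f_t\to f_T$ uniformly, weakly in
$W^{2,2}$, and strongly in $W^{1,p}$ for every $p<\infty$.
\item The trace-free curvature does not concentrate in weak $L^2$:
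\[
 \lim_{s\to\infty}\ \sup_{0\le t<T}\ s^2\mu_t\bigl(\{|A_t^0|>s\}\bigr)=0 .
\]
\end{enumerate}
\end{theorem}

Thus collapse, loss of genus, branching, and conformal degeneration are
all impossible in finite time. For general tori this is new even under
\eqref{eq:un}.

\subsection{Infinite-time and low-energy endpoints}

\begin{theorem}[Infinite-time limit]\label{thm:infinite}
Let $F$ be a smooth MIWF on $[0,\infty)$. If
$\int_0^\infty\sqrt{-W'}\dd t<\infty$, then all conclusions of
Theorem~\ref{thm:main} hold with $T=\infty$. Moreover, $f_\infty$ is a
smooth Willmore immersion and $f_t\to f_\infty$ strongly in $W^{2,2}$. The
integral is finite whenever $W_\infty<8\pi$.
\end{theorem}

\begin{corollary}[Only the toroidal alternative occurs]\label{cor:low}
Every nonstationary maximal trajectory with $W_0\le8\pi$ converges at its
maximal time, finite or infinite, to a bi-Lipschitz embedded torus of
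multiplicity one, in the sense of Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Method and relation to earlier work}

The proof in \cite{AJ} differentiates $\int\phi(F_t)\dd\mu_t$ and uses
\eqref{eq:un} to bound the speed by the dissipation. We differentiate
$\int\phi(F_t)\psi(|A^0|/s)\dd\mu_t$, with $\psi=0$ near zero. The speed is
then needed only where the dissipation controls it. The cost is two
derivatives of $A^0$, which are large near regions of much higher
curvature. We cut out these regions and control them by a descending
induction on the size of the curvature. This fixes the nonumbilic part of
all cluster surfaces. The umbilic part is then fixed by a rigidity
argument, based on twistor lifts \cite{Friedrich} and on Alexander's
theorem on holomorphic chains \cite{Alexander}.

The removal of parabolic cylinders is modelled on partial regularity
theory \cite{CKN}, and their dependence on the solution on DiBenedetto's
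intrinsic scaling \cite{DiBenedetto}. Our conformal-factor bound is a
variant of that of M\"uller and \v Sver\'ak \cite{MS}; smallness in weak
$L^2$ was used for a similar purpose by Bernard and Rivi\`ere \cite{BR}.
Our elliptic estimate is a relative of the $\eps$-regularity of Kuwert and
Sch\"atzle \cite{KSSmall}, written in the conformal invariants of Burstall,
Pedit, and Pinkall \cite{BPP}.

\subsection{Organization}

Section~\ref{sec:setting} fixes conventions, and Section~\ref{sec:slice}
contains the estimates at a fixed time. Section~\ref{sec:transport} proves
the transport estimate. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:unique}. Section~\ref{sec:infinite} treats endpoint
regularity and infinite time, and records what remains open.

\section{Setting and conventions}\label{sec:setting}

Open balls in $\R^4$ are written $B_r(p)$ and open discs in $\CC$ are
written $\DD_r(z)$, with $\DD_r=\DD_r(0)$. The letter $D$ denotes Euclidean
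derivatives and $\nabla$ covariant ones. Unless stated otherwise, $C$
depends only on $W_0$. With a unit normal $N$, put
\[
 \kappa=|A^0|,\qquad G=\tfrac12(\Delta_gH+\kappa^2H),\qquad
 w=\kappa^{-2}|G|,\qquad \Diss(F)=\int_\Sigma w^2\dd\mu .
\]
The flow is $\partial_tF=VN$ with $V=-\kappa^{-4}G$. The standard variation
formulas give
\begin{equation}\label{eq:evolution}
\begin{gathered}
 |V|=\kappa^{-2}w,\qquad -W'(t)=\Diss(F_t),\qquad
 \partial_t\dd\mu=-HV\dd\mu,\\
 \partial_t\kappa=\kappa^{-1}\langle A^0,\nabla^2V\rangle+H\kappa V .
\end{gathered}
\end{equation}
On a torus, Gauss--Bonnet gives $\int\kappa^2\dd\mu=2\Will$ and
$\int(|A|^2+2)\dd\mu=4\Will$. We use the scale-invariant quantity
\[
 [\kappa]_E=\sup_{s>0}\ s\,\mu\bigl(E\cap\{\kappa>s\}\bigr)^{1/2}.
\]

Identify $\R^4$ with the quaternions. For a conformal immersion $f$ of a
planar domain into $\Sph^3$, with $|f_x|=|f_y|=e^u$, the map
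$\nu=f_x^{-1}f_y$ takes values in the sphere $\Sph^2$ of imaginary units.
Right multiplication by $\nu$ rotates the tangent plane through a right
angle, and $N=f\nu$ is a unit normal. Differentiating $\nu=\bar fN$ along a
tangent vector $X$ gives
\begin{equation}\label{eq:gauss}
 d\nu(X)=-\bar f\,(X\nu+AX).
\end{equation}
Hence $|D\nu|^2=(|A|^2+2)e^{2u}$, and the Jacobian of $\nu$ is
$\pm(1+\det A)e^{2u}=\mp\Delta u$.

We repeatedly take limits of conformal immersions into $\R^3$ or into
three-spheres of radius at least one. Since
$|D^2f|\le C(e^u|Du|+e^{2u}(|A|+1))$, bounds for $u_j$ in
$L^\infty\cap W^{1,2}$ and for $A_j$ in $L^2$ give, up to translations, a
subsequence converging locally to a conformal immersion. The convergence is
uniform, weak in $W^{2,2}$, and strong in every $W^{1,p}$ with $p<\infty$,
and $A^0_j\rightharpoonup A^0$ in $L^2$. In particular, $A^0=0$ almost
everywhere on any set on which $\kappa_j\to0$ in measure.

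\begin{lemma}[Weakly umbilic immersions]\label{lem:umbilic}
A $W^{2,2}_{\rm loc}$ conformal immersion of a connected surface into $\R^3$
or $\Sph^3$ with $A^0=0$ almost everywhere is a local conformal
diffeomorphism into a plane or a round sphere. In particular, its domain
is not a torus.
\end{lemma}

\begin{proof}
We have $dN=-h\,df$ with $h\in L^2_{\rm loc}$. For compactly supported
vector-valued $\Xi\in W^{1,2}$,
\[
 0=\int\langle N_x,\Xi_y\rangle-\langle N_y,\Xi_x\rangle
  =-\int h\bigl(\langle f_x,\Xi\rangle_y-\langle f_y,\Xi\rangle_x\bigr).
\]
Taking $\Xi=\xi e^{-2u}f_x$ and $\Xi=\xi e^{-2u}f_y$ with
$\xi\in C_c^\infty$ shows that $h$ is constant. So $N+hf$ is constant, and
$f$ maps into a plane or a sphere with unit normal $N$. For the
corresponding orientation $f$ is holomorphic, and its derivative does not
vanish because $u$ is locally bounded. Finally, a torus does not cover a
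sphere.
\end{proof}

\section{Estimates on a time slice}\label{sec:slice}

\subsection{Uniform conformal charts}

Let $\Lambda=\Lambda(W_0)\ge2$ be the constant found in the next proof. A
smooth immersed torus $F$ is \emph{$(\delta,R)$-flat} if each $x\in\Sigma$
has a conformal covering $\Pi\colon\CC\to\Sigma$ with $\Pi(0)=x$ such that
$f=F\circ\Pi$ satisfies:
\begin{enumerate}[label=(F\arabic*)]
\item On $\DD_R$ one has $|u|\le\log\Lambda$, $\|Du\|_2\le\Lambda$, and
$|f(z)-f(z')|\ge\Lambda^{-1}|z-z'|$.
\item If $|p-f(0)|<r\le R/(2\Lambda)$, then $f(\DD_R)\cap B_r(p)$ has area
at most $(\pi+\delta)r^2$. If $p=f(0)$, its area is at least
$(\pi-\delta)r^2$.
\end{enumerate}

\begin{proposition}[Flatness from weak smallness]\label{prop:flat}
For every $\delta>0$ there is $\sigma_0=\sigma_0(W_0,\delta)\in(0,1)$ with
the following property. If $0<R\le\sigma\le\sigma_0$, $\Will(F)\le W_0$, and
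$s^2\mu(\{\kappa>s\})\le\sigma^2$ for all $s\ge\sigma/R$, then $F$ is
$(\delta,R)$-flat.
\end{proposition}

\begin{proof}
Lift $F$ to a conformal map $f$ on $\CC$. Call a disc \emph{good} if there
is a linear conformal map $P\colon\R^2\to\R^4$, with dilation $\ell>0$, such
that the mean of $\ell^{-4}|Df-P|^4+|u-\log\ell|$ over the disc is at most a
small absolute constant. We choose this constant so that good discs have
two properties. First, by Morrey's inequality,
$|f(a)-f(b)|\ge\frac12\ell|a-b|$ for antipodal boundary points $a,b$.
Second, the average of $\nu$ against a fixed radial mollifier, scaled to the
disc, has length at least $\frac12$.

Let $d(z)>0$ be the supremum of the radii $d$ such that all discs in
$\DD_d(z)$ are good. The first property makes $f$ injective on
$\DD_{d(z)/2}(z)$. Since $f$ is periodic, $d$ is finite. It is also
$1$-Lipschitz.

\emph{Step 1: the conformal factor.} Choose the coordinate so that $d(0)=1$.
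By injectivity, $g=|D\nu|\mathbf 1_{\DD_{1/2}}$ satisfies
$\int g^2\le4W_0$. For $(z,r)\in\DD_{1/4}\times[0,\frac14)$, let
$\tilde\nu(z,r)\in\Sph^2$ be the normalized mollification of $\nu$ at scale
$r$. Then $|D\tilde\nu(z,r)|\le Cr^{-2}\int_{\DD_r(z)}g$. Let $\zeta$ be a
cutoff in this region, equal to one on $\DD_{1/5}\times\{0\}$, and put
\[
 v(z_0)=\frac1{2\pi}\int\zeta(z,0)\log|z-z_0|\,\Delta u(z)\dd z .
\]
The pullback of the area form by $\tilde\nu$ is closed and restricts to
$\pm\Delta u\,dx\wedge dy$ at $r=0$. Apply Stokes' theorem to its product
with $\zeta\log|(z-z_0,r)|$. For $z_0\in\DD_{1/4}$ this gives
\[
 |v(z_0)|\le C\iint\frac{|D\tilde\nu|^2}{|z-z_0|+r}\dd z\dd r
 \le C\int(\mathcal Mg)^2\le C,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. For the second
inequality, use $|D\tilde\nu|\le C\mathcal Mg(z)$ where $r\le|z-z_0|$. Where
$r>|z-z_0|$, use $|D\tilde\nu|\le C\mathcal Mg(z')$ for all $z'$ with
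$|z'-z_0|=r$, and average over that circle.

Let $\ell$ belong to the good disc $\DD_{1/2}$. The function
$u-\log\ell-v$ is harmonic and bounded in $L^1$ on $\DD_{1/5}$. So $u$ has
bounded oscillation on $\DD_{1/6}$. As $\|\Delta u\|_{L^1(\DD_{1/2})}\le C$,
Caccioppoli's inequality bounds $\|Du\|_{L^2(\DD_{1/8})}$. For
$a,b\in\DD_{1/16}$, the disc with diameter $[a,b]$ is good, with dilation
comparable to $e^{u(0)}$. Now rescale the coordinate so that $u(0)=0$. We
have proved (F1), for some $\Lambda(W_0)$, on the disc of radius
$\rho(0)/16$, where $\rho=d\,e^u$. The function $\rho$ is continuous on
$\Sigma$ and independent of the covering.

\emph{Step 2: $\min\rho/R\to\infty$ as $\sigma\to0$, uniformly in $F$ and
$R$.} Otherwise there are $F_j,R_j$, and $\sigma_j\to0$ for which
$\rho_j=\min\rho$ satisfies $\sup_j\rho_j/R_j<\infty$. Then $\rho_j\to0$. Put
the minimum at $0$, normalize $d_j(0)=1$, and set
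$\hat f_j=(f_j-f_j(0))/\rho_j$. Then $\hat u_j(0)=0$ and
$d_je^{\hat u_j}\ge1$. Along a subsequence $d_j\to d_\infty$ locally
uniformly. Let $\Omega$ be the component of $\{d_\infty>0\}$ containing $0$.

By Step~1 and chains of discs, a subsequence of $\hat f_j$ converges locally
on $\Omega$ to a conformal immersion $\hat f$ into a copy of $\R^3$. The
hypothesis gives $\hat\kappa_j\to0$ in measure, so Lemma~\ref{lem:umbilic}
applies. The metric of $\hat f$ is complete, since
$e^{\hat u}\ge1/d_\infty$ and $d_\infty$ is a Lipschitz function vanishing on
$\partial\Omega$. So $\hat f$ is a diffeomorphism onto a plane or a sphere.
As $\Omega\subset\CC$, the image is a plane, $\Omega=\CC$, and $\hat f$ is
linear. Thus $d_j\ge c>0$ on $\DD_2$ for large $j$. Discs in $\DD_2$ of
radius less than $c$ are then good by definition. The remaining ones are
good for large $j$ by the convergence to $\hat f$. This contradicts
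$d_j(0)=1$.

\emph{Step 3.} Steps 1 and 2 give (F1). Suppose that (F2) fails at radii
$r_j$ along a sequence with $\sigma_j\to0$. The maps
$(f_j(r_j\,\cdot)-f_j(0))/r_j$ satisfy the bounds in (F1) on discs
exhausting $\CC$. A subsequence converges to an entire, bi-Lipschitz,
totally umbilic conformal immersion, which must be linear. The preimages of
the rescaled balls lie in $\DD_{2\Lambda}$. So the rescaled areas converge
to the area of a planar section of a unit ball, which is a central section
if $p_j=f_j(0)$. This is a contradiction.
\end{proof}

\begin{corollary}[Compactness of flat tori]\label{cor:compact}
Let $F$ be $(\delta,R)$-flat with $\Will(F)\le W_0$. Write its metric as
$e^{2u}g_0$, with $g_0$ flat of unit area. Then, for some $C=C(W_0,R)$,
$\|u\|_\infty+\|Du\|_2\le C$, and $F$ is $C$-bi-Lipschitz on flat discs of
radius $1/C$. Its conformal class lies in a compact subset of moduli space
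depending only on $W_0$ and $R$.
\end{corollary}

\begin{proof}
Each chart contains the intrinsic ball of radius $R/\Lambda$ about its
centre. By (F1) and the area bound, a bounded number of charts covers
$\Sigma$. In each chart the local conformal factor differs from $u$ by a
constant. This bounds the oscillation of $u$ and $\|Du\|_2$. The area lies
between $\pi R^2/\Lambda^2$ and $W_0$, so $u$ is bounded. Now (F1) gives the
bi-Lipschitz bound and a lower bound for the injectivity radius of $g_0$.
\end{proof}

\subsection{Sheets}

Let $F$ be $(\delta,R)$-flat with $\delta\le1/10$ and $R\le1$, and let $d_F$
be its intrinsic distance. By (F1),
\begin{equation}\label{eq:chord}
 d_F(x,x')<R/\Lambda\quad\Longrightarrow\quad
 d_F(x,x')\le\Lambda^2|F(x)-F(x')| .
\end{equation}
Let $B$ be a ball of radius $r_*=R/(8\Lambda^3)$. Two points of $F^{-1}(B)$
have intrinsic distance either at most $R/(4\Lambda)$ or at least
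$R/\Lambda$. The first alternative is therefore an equivalence relation. We
call its classes \emph{sheets} over $B$. A sheet $M$ is embedded, and we
identify it with its image. This image is $f(\DD_R)\cap B$ for the chart at
any point of $M$. By (F2),
\begin{equation}\label{eq:area}
\begin{aligned}
 \mu(M\cap B_r(p))&\le(\pi+\delta)r^2\le4r^2&&\text{for all }p,r,\\
 \mu(M\cap B_r(p))&\ge(\pi-\delta)r^2\ge3r^2
   &&\text{if }p\in M,\ B_r(p)\subset B .
\end{aligned}
\end{equation}

Suppose that $F_t$ is $(\delta,R)$-flat for all $t$ in an interval $J$. A
sheet is continued to nearby times by following any one of its points in
$\Sigma$. The gap between the two alternatives shows that the germ of this
continuation does not depend on the point, and that distinct sheets stay
distinct. So each sheet has a unique maximal continuation $M_t$ over a
relatively open subinterval of $J$. We put $M_t=\emptyset$ at other times and
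call $(M_t)$ a \emph{moving sheet}. The moving sheets partition
$\{(t,x):F_t(x)\in B\}$ into countably many relatively open sets. Hence
$\mathbf 1_{M_t}\,\phi(F_t)$ is smooth on $J\times\Sigma$ for every
$\phi\in C_c^\infty(B)$.

\subsection{An elliptic estimate}

\begin{lemma}[Regularity in terms of dissipation]\label{lem:elliptic}
Let $f$ be a smooth umbilic-free conformal immersion of $\overline{\DD}_1$
into $\R^3$ or into a round three-sphere of radius at least one. Assume
$\|u\|_\infty+\|Du\|_2+\|A\|_2\le C_0$. There are $\eps_0\in(0,1)$ and $C$,
depending only on $C_0$, such that
\[
 [\kappa]_{\DD_1}\le\lambda,\qquad\lambda(1+\|w\|_2)\le\eps_0
\]
imply the following bounds on $\DD_{1/4}$:
\[
 \|\kappa\|_{C^{1/2}}+\|\nabla A^0\|_4+\|\nabla^2A^0\|_2\le C\lambda,
 \qquad\|Df\|_{W^{3,2}}\le C .
\]
\end{lemma}

\begin{proof}
Let $k\in[0,1]$ be the ambient curvature, and put
\[
 h=H/2,\qquad q=e^{-u}\langle f_{zz},N\rangle,\qquad
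 S=u_{zz}-u_z^2+he^uq .
\]
Then $\kappa=\sqrt8\,e^{-u}|q|$, and the Codazzi and Gauss equations read
\begin{equation}\label{eq:GC}
 h_z=2e^{-u}(q_{\bar z}+u_{\bar z}q),\qquad
 u_{z\bar z}=|q|^2-\tfrac14e^{2u}(k+h^2).
\end{equation}
Differentiating them gives, as in \cite{BPP},
\begin{equation}\label{eq:BPP}
 q_{\bar z\bar z}+\bar Sq=\tfrac18e^{3u}G,\qquad
 S_{\bar z}=3q\,\partial_z\bar q+\bar q\,\partial_zq .
\end{equation}
The first right-hand side has modulus $e^u|q|^2w$.

Put $X=\lambda+\|D^2q\|_{L^2(\DD_1)}$. On a subdisc of radius $\rho$ we have
$\int|q|\le C\lambda\rho$, and so $|q|\le C(\lambda/\rho+\rho X)$ by
Sobolev's inequality. The choice $\rho^2=\lambda/X$ gives
$\|q\|_\infty^2\le C\lambda X$. Interpolation with the weak $L^2$ bound and
the Gagliardo--Nirenberg inequality yield
\[
 \|q\|_p\le C_p\lambda^{\frac12+\frac1p}X^{\frac12-\frac1p}\quad(p>2),
 \qquad\|Dq\|_4\le C\lambda^{1/4}X^{3/4}.
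\]
The Cauchy transform $S_1$ of $S_{\bar z}\mathbf 1_{\DD_1}$ therefore
satisfies
\[
 \|S_1\|_6\le C\|q\|_{12/5}\|Dq\|_4\le C\lambda^{7/6}X^{5/6}.
\]
The function $S-S_1$ is holomorphic. By the definition of $S$, its
convolution with a fixed radial mollifier is bounded by $C$. The mean value
property gives $\|S\|_{L^6(\DD_{3/4})}\le C(1+\|S_1\|_6)$. We use the bound
for $\|q\|_3$ and the interior estimate for $\partial_{\bar z}^2$ in
\eqref{eq:BPP}. For any $\beta>0$ this gives
\begin{align*}
 \|D^2q\|_{L^2(\DD_{1/2})}
 &\le C\bigl(\lambda+\lambda^{5/6}X^{1/6}+\lambda^2X+\lambda\|w\|_2X\bigr)\\
 &\le C(\eps_0+\beta)\|D^2q\|_{L^2(\DD_1)}+C_\beta\lambda .
\end{align*}
The hypotheses persist when a subdisc is rescaled to unit size together with
the target. Let $\Theta<\infty$ be the supremum of
$\rho^2\|D^2q\|_{L^2(\DD_{\rho/2}(z))}$ over all $\DD_\rho(z)\subset\DD_1$.
Cover $\DD_{\rho/2}(z)$ by a bounded number of discs of radius $\rho/8$
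centred in it, and apply the rescaled inequality on their doubles. We get
$\Theta\le C(\eps_0+\beta)\Theta+C_\beta\lambda$. For small $\eps_0$ and
$\beta$ it follows that $\|q\|_{W^{2,2}(\DD_{1/2})}\le C\lambda$.

On slightly smaller discs, \eqref{eq:GC} now bounds successively $h$ in
$W^{1,2}$, $u$ in $W^{2,2}$, $h$ in $W^{2,2}$, and $u$ in $W^{4,2}$. The
components of $A^0$ are linear in $e^uq$, so the first assertion follows.
The Gauss--Weingarten equations are a linear first-order system for
$(\sqrt kf,f_x,f_y,N)$ with coefficients bounded in $W^{2,2}$. This gives the
second assertion.
\end{proof}

We use the lemma on sheets in the following form. There are constants
$\eps_0$ and $C_1\ge1$, depending only on $W_0$, with the property below; put
$\gamma=1/(16\Lambda^2)$. Suppose that $B_r(p)\subset B$ and
\begin{equation}\label{eq:small}
 [\kappa]_{M\cap B_r(p)}\le\lambda=Kr,\qquad
 \lambda\le\eps_0/2,\qquad \lambda\|w\|_{L^2(M\cap B_r(p))}\le\eps_0/2 .
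\end{equation}
Then on $M\cap B_{\gamma r}(p)$ we have
\begin{equation}\label{eq:regular}
\begin{gathered}
 \kappa\le C_1K,\qquad|\kappa(y)-\kappa(y')|\le C_1K\sqrt{|y-y'|/r},\\
 \int\bigl(K^{-2}|\nabla^2A^0|^2+K^{-4}|\nabla A^0|^4\bigr)\dd\mu
 \le C_1r^{-2}.
\end{gathered}
\end{equation}
Indeed, take the chart at a point of this set. The disc of radius
$r/(2\Lambda)$ is mapped into $M\cap B_r(p)$, and the image of the disc of
radius $r/(8\Lambda)$ contains $M\cap B_{\gamma r}(p)$. Now rescale and apply
the lemma.

\section{Transport of curvature level sets}\label{sec:transport}

In this section $J$ is a compact interval, every $F_t$ with $t\in J$ is
$(\delta,R)$-flat, and $(M_t)$ is a moving sheet over $B$. Its dissipation
measure on $B\times J$ is $\dd m=\mathbf 1_{M_t}w^2\dd\mu_t\dd t$. We put
$\eta=1/20$, and fix $\theta>0$ and then $\delta>0$ such that
\begin{equation}\label{eq:constants}
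 8\theta\le\gamma,\quad16C_1\sqrt\theta\le\eta,\quad4(C_1+1)\theta\le1,
 \qquad\delta\le\min\Bigl\{\frac{\theta^2}{300},\frac{\eta}{2(C_1+1)}\Bigr\}.
\end{equation}

\begin{proposition}[Level-set transport]\label{prop:transport}
There is $\eps=\eps(W_0)\in(0,1)$ with the following property. Let
$B_r(p)\subset B$, and write $M_t^r=M_t\cap B_r(p)$. Let $I\subset J$ be a
compact interval, and assume
\[
 0<\lambda\le\eps_0/2,\qquad|I|\ge\lambda^4,\qquad
 [\kappa]_{M^r_t}\le\lambda\quad(t\in I).
\]
Let $s>0$, $b\ge1$, and $n\ge7$ satisfy $\lambda/(ns)\le r/2$. Let
$\phi\in C_c^\infty(B_{r/2}(p))$ and $\psi\in C^\infty(\R)$ take values in
$[0,1]$, with
\[
 |D\phi|^2+|D^2\phi|\le bs^2/\lambda^2,\quad\|\psi\|_{C^3}\le b,\quad
 \psi=0\text{ on }(-\infty,\tfrac12],\quad\psi=1\text{ on }[1,\infty).
\]
Put $m_{I'}=m(B_r(p)\times I')$ for $I'\subset I$, and
\[
 \Phi(t)=s^2\int_{M_t}\phi\,\psi(\kappa/s)\dd\mu_t,\qquad
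 e(t)^2=\frac{s^2}{\lambda^4}\mu_t\bigl(M^r_t\cap\{\kappa>s/4\}\bigr)
        +\int_{M^r_t}H^2\dd\mu_t .
\]
Then, for $t_1<t_2$ in $I$,
\begin{equation}\label{eq:transport}
 |\Phi(t_2)-\Phi(t_1)|\le\frac{C}{n^2}\frac{m_I}{\eps}
 +C_{n,b}\biggl(\sqrt{\frac{m_I}{\eps}\,m_{[t_1,t_2]}}
 +\int_{t_1}^{t_2}\|w\|_{L^2(M_t^r)}\,e(t)\dd t\biggr).
\end{equation}
Here $C$ depends only on $W_0$, and $C_{n,b}$ only on $W_0,n,b$.
\end{proposition}

We prove this together with an oscillation property. For the moment
$\eps\in(0,1)$ is arbitrary. A \emph{quiet cylinder of amplitude $K$} is a
set $B_r(p)\times I\subset B\times J$ such that, with $\lambda=Kr$,
\[
 \lambda\le\eps_0/2,\qquad|I|=\lambda^4,\qquad
 \sup_{t\in I}[\kappa]_{M_t\cap B_r(p)}\le\lambda,\qquad
 m(B_r(p)\times I)\le\eps\lambda^2 .
\]
Let $\mathrm P(K)$ be the following assertion: for each quiet cylinder of
amplitude $K$ there is $c\in[0,C_1K]$ such that, for all $t\in I$,
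\begin{gather}
 [\kappa]_{M_t\cap B_{\theta r}(p)}\le2(c+\eta K)\theta r,\label{eq:P1}\\
 \mu_t\bigl(M_t\cap B_{\theta r}(p)\cap\{|\kappa-c|>\eta K\}\bigr)
 \le\theta^4r^2.\label{eq:P2}
\end{gather}

\begin{lemma}[Transport from oscillation at higher amplitudes]
\label{lem:conditional}
Let $\eps\in(0,1)$, and assume the setting of
Proposition~\ref{prop:transport}. If $\mathrm P(K)$ holds for all $K\ge ns$,
then \eqref{eq:transport} holds, with $C$ and $C_{n,b}$ independent of
$\eps$.
\end{lemma}

\begin{proof}
Put $L=ns$, and restrict $m$ to $B_r(p)\times I$.

\emph{Step 1: removal of cylinders.} Let $Q_\rho(y,t)$ denote the balls of
the metric $\max\{|y-y'|,|t-t'|^{1/4}/L\}$. Call
$(y,t)\in B_{r/2}(p)\times I$ \emph{bad} if
$m(Q_\rho(y,t))>\eps L^2\rho^2$ for some $\rho\le\lambda/L$. Since $w$ is
bounded on $J\times\Sigma$, we have $m(Q_\rho)=O(\rho^6)$, so such radii are
bounded below. Vitali's lemma gives finitely many disjoint cylinders
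$Q_{\rho_i}$ of this kind such that the $Q_{5\rho_i}$ cover the bad points.
In particular,
\begin{equation}\label{eq:vitali}
 \sum_iL^2\rho_i^2\le m_I/\eps .
\end{equation}
Take standard cutoffs $\chi_i$, equal to one on $Q_{6\rho_i}$ and supported
in $Q_{7\rho_i}$, and put $\chi=\prod_i(1-\chi_i)$. By disjointness, the
$Q_{7\rho_i}$ with radii in one dyadic interval have bounded overlap. Summing
geometric series over the dyadic intervals gives
\[
 |D\chi|^2+|D^2\chi|\le C\max_i\rho_i^{-2}\mathbf 1_{Q_{7\rho_i}},\qquad
 |\partial_t\chi|\le C\sum_i(L\rho_i)^{-4}\mathbf 1_{Q_{7\rho_i}} .
\]
Put $Y_\chi=s^{-1}(|D\chi|^2+|D^2\chi|)+|D\chi|$. From \eqref{eq:area},
\eqref{eq:vitali}, and $L\rho_i\le1$ we obtain
\begin{gather}
 s^2\sup_{t\in I}\int_{M_t}(1-\chi)\dd\mu_t
 +s^2\int_I\!\int_{M_t}|\partial_t\chi|\dd\mu_t\dd t
 \le Cs^2\sum_i\rho_i^2\le\frac C{n^2}\frac{m_I}\eps,\label{eq:holes1}\\
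 \int_I\!\int_{M_t}Y_\chi^2\dd\mu_t\dd t
 \le C\sum_i(s^{-2}\rho_i^{-2}+1)(L\rho_i)^4
 \le Cn^2\frac{m_I}\eps.\label{eq:holes2}
\end{gather}
Let $\zeta=\phi\chi$, and let $Z_t$ be the set of points of $M_t$ in the
support of $\zeta(\cdot,t)$ at which $s/2\le\kappa\le s$. No such point is
bad.

\emph{Step 2: a regular ball at each point of $Z_t$.} Fix $t\in I$ and
$y\in Z_t$, and put $r_k=\theta^k\lambda/L$. We construct nested quiet
cylinders $B_{r_k}(y)\times I_k$, with $t\in I_k\subset I$ and amplitudes
$K_k\ge L$, such that $\lambda_k=K_kr_k\le2^{-k}\lambda$. The condition on
$m$ is automatic. Indeed, up to a null set such a cylinder lies in
$Q_\rho(y,t)$ with $\rho=\lambda_k/L$, and $(y,t)$ is not bad.

Start with $K_0=L$ and any interval $I_0$ of length $\lambda^4$ with
$t\in I_0\subset I$. Given the $k$th cylinder, let $c_k$ be the number
supplied by $\mathrm P(K_k)$, and put
\[
 K_{k+1}=\max\{L,\,2(c_k+\eta K_k)\}.
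\]
Then $\lambda_{k+1}\le\lambda_k/2$ by \eqref{eq:constants}, so we can choose
$I_{k+1}\subset I_k$. The required bound for $[\kappa]$ is \eqref{eq:P1}.

The set $M_t\cap B_{r_{k+2}}(y)$ has area at least $3\theta^4r_k^2$. It is
therefore not covered by the exceptional sets in \eqref{eq:P2} at steps $k$
and $k+1$. Hence $|c_{k+1}-c_k|\le\eta(K_k+K_{k+1})$. We claim that
\begin{equation}\label{eq:invariant}
 K_k\le\max\{L,4c_k\}\le2K_{k+1}\qquad(k\ge0).
\end{equation}
The second inequality follows from the definition, and the first holds for
$k=0$. Suppose that it holds for $k$ and that $K_{k+1}>L$. Then
\[
 c_{k+1}\ge\tfrac12K_{k+1}-2\eta K_k-\eta K_{k+1}
 \ge(\tfrac12-5\eta)K_{k+1}=\tfrac14K_{k+1},
\]
which proves the claim.

Let $k=k(y)$ be the first index with
$\lambda_k\|w\|_{L^2(M_t\cap B_{r_k}(y))}\le\eps_0/2$. These indices are
bounded on $Z_t$. Now \eqref{eq:regular} applies to $B_{r_k}(y)$ at time $t$.
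It gives $\kappa\le s+\eta K_k$ on $M_t\cap B_{\theta r_k}(y)$. By
\eqref{eq:P2} and \eqref{eq:area}, $c_k\le s+2\eta K_k$. If $K_k>L$, then
\eqref{eq:invariant} gives $K_k\le4s+\frac25K_k$. This means $K_k<7s\le L$, a
contradiction. Thus $K_k=L$, and \eqref{eq:regular} gives
\begin{equation}\label{eq:ball}
 \int_{M_t\cap B_{\gamma r_k}(y)}Y_A^2\dd\mu_t\le C_n(Lr_k)^{-2},\qquad
 Y_A:=s^{-2}|\nabla^2A^0|+s^{-3}|\nabla A^0|^2 .
\end{equation}
If $k\ge1$, then $K_{k-1}\le2L$ by \eqref{eq:invariant}. Minimality of $k$
then gives
\begin{equation}\label{eq:charge}
 (Lr_k)^{-2}\le C\int_{M_t\cap B_{r_{k-1}}(y)}w^2\dd\mu_t .
\end{equation}

\emph{Step 3: summation.} We show that
\begin{equation}\label{eq:sum}
 \int_{Z_t}Y_A^2\dd\mu_t\le C_n\bigl(\|w\|_{L^2(M^r_t)}^2+e(t)^2\bigr).
\end{equation}
Let $\mathcal Y_k$ be a maximal $\gamma r_k$-separated set among the points
with $k(y)=k$. By \eqref{eq:ball}, the left side is at most
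$C_n\sum_k\#\mathcal Y_k\,(Lr_k)^{-2}$.

Order the balls $B_{r_{k-1}}(y)$, with $k\ge1$ and $y\in\mathcal Y_k$, by
increasing radius. Select each ball that is disjoint from those already
selected. Every ball then meets a selected ball that is no larger. By
separation, a selected ball of index $k'$ meets at most $C$ balls of each
index $k\le k'$. Also $\sum_{k\le k'}r_k^{-2}\le2r_{k'}^{-2}$. So the terms
with $k\ge1$ are bounded by $C$ times the sum over the selected balls. By
\eqref{eq:charge} and disjointness, this is at most
$C\|w\|^2_{L^2(M_t^r)}$.

For $y\in\mathcal Y_0$, the H\"older bound in \eqref{eq:regular} gives
$\kappa>s/4$ on $M_t\cap B_{r_0/C_n}(y)$. These balls are disjoint if $C_n$
is large. Therefore
\[
 \#\mathcal Y_0\,(Lr_0)^{-2}
 \le C_n\lambda^{-2}r_0^{-2}\mu_t(M_t^r\cap\{\kappa>s/4\})\le C_ne(t)^2 .
\]
This proves \eqref{eq:sum}.

\emph{Step 4: differentiation.} Let
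$\widetilde\Phi=s^2\int_{M_t}\zeta\,\psi(\kappa/s)\dd\mu_t$ and
$\Psi=\psi'(\kappa/s)A^0/\kappa$. By \eqref{eq:evolution} and two
integrations by parts,
\[
 \widetilde\Phi'=\int_{M_t}\Bigl(s^2\psi\phi\,\partial_t\chi
 +V\bigl[s^2\psi\,(\partial_N\zeta-H\zeta)+s\zeta\psi'H\kappa
 +s\nabla^i\nabla^j(\zeta\Psi_{ij})\bigr]\Bigr)\dd\mu_t .
\]
The bracket vanishes unless $\kappa\ge s/2$, and there $|V|\le4w/s^2$. The
tensor $\Psi$ vanishes unless $s/2\le\kappa\le s$, and
\[
 |\Psi|\le b,\qquad|\nabla\Psi|\le Cb\,s^{-1}|\nabla A^0|,\qquad
 |\nabla^2\Psi|\le Cb\,s\,Y_A .
\]
Since $\Psi$ is trace-free, its contraction with the intrinsic Hessian of
$\zeta$ involves $A^0$ but not $H$. Thus
$|\Psi^{ij}\nabla_i\nabla_j\zeta|\le Cb(|D^2\zeta|+s|D\zeta|)$. For the mixed
term, use $s^{-1}|D\zeta||\nabla A^0|\le|D\zeta|^2+sY_A$. With the bounds on
$\phi$ and $\lambda\le1$, we get
\[
 |\widetilde\Phi'|\le s^2\int_{M_t}|\partial_t\chi|\dd\mu_t
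 +C_b\int_{M_t^r}w\Bigl(\frac s{\lambda^2}\mathbf 1_{\{\kappa>s/4\}}+|H|
 +Y_\chi+\mathbf 1_{Z_t}Y_A\Bigr)\dd\mu_t .
\]
Integrate over $[t_1,t_2]$. The first term and the differences
$\Phi-\widetilde\Phi$ at $t_1,t_2$ are bounded by \eqref{eq:holes1}. For the
rest, use Cauchy--Schwarz, \eqref{eq:holes2}, \eqref{eq:sum}, and
$m_{[t_1,t_2]}\le m_I/\eps$. This gives \eqref{eq:transport}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
By Lemma~\ref{lem:conditional}, it suffices to find $\eps(W_0)$ for which
$\mathrm P(K)$ holds for every $K>0$. It holds with $c=0$ when
$\eta K\ge\max_{J\times\Sigma}\kappa$. We assume $\mathrm P(K')$ for all
$K'\ge2K$ and prove $\mathrm P(K)$. The maximum of $\kappa$ serves only to
start this induction and enters no constant.

Let $B_r(p)\times I$ be a quiet cylinder of amplitude $K$, with $\lambda=Kr$.
At some $t_*\in I$ we have $\|w\|^2_{L^2(M^r_{t_*})}\le\eps\lambda^{-2}$. If
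$\eps\le\eps_0^2/4$, then \eqref{eq:small} holds at time $t_*$. If $M_{t_*}$
misses $B_{2\theta r}(p)$, put $c=0$. Otherwise choose a point $p_*$ in the
intersection and put $c=\kappa(p_*)\le C_1K$. In that case
\eqref{eq:regular} and \eqref{eq:constants} give
\begin{equation}\label{eq:goodtime}
 |\kappa-c|\le\eta K/4\qquad\text{on }M_{t_*}\cap B_{8\theta r}(p).
\end{equation}

Fix $\psi$ with $\psi=0$ on $(-\infty,1-\delta]$ and $\psi=1$ on
$[1,\infty)$. We shall use levels $s\ge\eta K/2$ and cutoffs $\phi$ that vary
on a scale at least $\delta\theta r$. They are admissible with one constant
$b=b(W_0)$. For $n\ge80$ we have $ns\ge2K$ and $\lambda/(ns)\le r/2$, so
Lemma~\ref{lem:conditional} applies. Moreover $e(t)\le C/\lambda$,
$m_I\le\eps\lambda^2$, and $|I|=\lambda^4$. Hence, for all $t\in I$,
\begin{equation}\label{eq:omega}
 |\Phi(t)-\Phi(t_*)|\le\bigl(Cn^{-2}+C_{n,b}\sqrt\eps\bigr)\lambda^2
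 \le\omega\lambda^2,\qquad\omega:=\eta^2\theta^4/16 .
\end{equation}
For the last inequality we choose first $n$ and then $\eps$. Both depend only
on $W_0$.

Let $s\ge c+\eta K$. Take $\phi=1$ on $B_{\theta r}(p)$, with support in
$B_{2\theta r}(p)$. Since $(1-\delta)s\ge c+\eta K/2$, we have
$\Phi(t_*)=0$. Therefore
\[
 s^2\mu_t(M_t\cap B_{\theta r}(p)\cap\{\kappa\ge s\})\le\omega\lambda^2 .
\]
Together with \eqref{eq:area} for the smaller levels, this proves
\eqref{eq:P1}. It also bounds the part of the set in \eqref{eq:P2} where
$\kappa>c+\eta K$ by $\theta^4r^2/16$.

The other part is empty unless $c>\eta K$. In that case let $s=c-\eta K/2$,
so that $(1-\delta)s\ge c-\eta K$. Take $\phi=1$ on
$B_{(4-\delta)\theta r}(p_*)$, with support in $B_*=B_{4\theta r}(p_*)$. By
\eqref{eq:area}, \eqref{eq:goodtime}, and \eqref{eq:omega},
\[
 \mu_t(M_t\cap B_*\cap\{\kappa\ge c-\eta K\})\ge s^{-2}\Phi(t)
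 \ge(\pi-\delta)(4-\delta)^2\theta^2r^2-\tfrac14\theta^4r^2 .
\]
The whole of $M_t\cap B_*$ has area at most $16(\pi+\delta)\theta^2r^2$. So
its part where $\kappa<c-\eta K$ has area at most
$(32+8\pi)\delta\theta^2r^2+\frac14\theta^4r^2\le\frac12\theta^4r^2$. Since
$B_{\theta r}(p)\subset B_*$, this proves \eqref{eq:P2}.
\end{proof}

\section{Proof of the unique-limit theorem}\label{sec:unique}

In this section $0<T\le\infty$ and $\int_0^T\sqrt{-W'}\dd t<\infty$. For
$T<\infty$ this is automatic by Cauchy--Schwarz. Thus
\[
 \Gamma(t):=\sqrt{W(t)-W_T}+\int_t^T\sqrt{-W'}\longrightarrow0
 \qquad(t\nearrow T).
\]
We fix one function $\psi$ as in Proposition~\ref{prop:transport}.

\subsection{Nonconcentration}

\begin{proposition}[Uniform weak smallness]\label{prop:tight}
For every sufficiently small $\sigma>0$ there is $s_0\ge1$ such that
\begin{equation}\label{eq:tight}
 s^2\mu_t(\{\kappa>s\})\le\sigma^2\qquad\text{for all }s\ge s_0
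\end{equation}
and all $t\in[0,T)$. With $R=\sigma/s_0$, every $F_t$ is $(\delta,R)$-flat
and every sheet satisfies $[\kappa]_M\le\sigma$.
\end{proposition}

\begin{proof}
Let $\sigma\le\min\{\sigma_0,\eps_0/2\}$ and $\sigma^4<T$. At any time,
\eqref{eq:tight} implies flatness by Proposition~\ref{prop:flat}. It also
implies $[\kappa]_M\le\sigma$, because $s_0^2\mu(M)\le4s_0^2r_*^2\le\sigma^2$.

Suppose that \eqref{eq:tight} holds on $I=[0,t_1]$, where $t_1\ge\sigma^4$.
Choose a partition of unity $(\phi_i)$ near $\Sph^3$, with $\phi_i$ supported
in $B_{r_*/2}(p_i)$ and $|D\phi_i|^2+|D^2\phi_i|\le Cr_*^{-2}$. We may assume
that the balls $B_{r_*}(p_i)$ have bounded overlap. Let $s\ge s_0$ and
$n\ge16\Lambda^3$. Proposition~\ref{prop:transport} applies to every moving
sheet over each of these balls, with $\lambda=\sigma$, $r=r_*$, and
$b=b(W_0)$. Summation over the balls and the moving sheets gives
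\[
 \sum m_I\le C,\qquad\sum\|w\|_{L^2(M_t)}^2\le-CW'(t),\qquad
 \sum e(t)^2\le C\sigma^{-4}.
\]
The last bound uses $s^2\mu_t(\{\kappa>s/4\})\le32W_0$. Sum
\eqref{eq:transport} and apply Cauchy--Schwarz. For $t_0\le t_1$ we obtain
\begin{equation}\label{eq:global}
 s^2\mu_{t_1}(\{\kappa\ge s\})\le s^2\mu_{t_0}(\{\kappa>s/2\})
 +Cn^{-2}+C_{n,\sigma}\Gamma(t_0).
\end{equation}
The constants do not depend on $s_0$, $s$, $t_0$, or $t_1$.

Choose $n$, and then $t_0\ge\sigma^4$, so that the last two terms sum to at
most $\sigma^2/2$. Then choose $s_0\ge1$ with $\kappa\le s_0/2$ on
$[0,t_0]\times\Sigma$. Consider the set of $t_1\in[t_0,T)$ such that
\eqref{eq:tight} holds on $[0,t_1]$. It contains $t_0$. It is closed, because
$t\mapsto\mu_t(\{\kappa>s\})$ is lower semicontinuous. At each of its points,
\eqref{eq:global} gives $s^2\mu_{t_1}(\{\kappa\ge s\})\le\sigma^2/2$ for all
$s\ge s_0$. The left side is upper semicontinuous in $(t_1,s)$ and vanishes
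for large $s$, locally uniformly in time. So the set is also open, and it
equals $[t_0,T)$.
\end{proof}

This proves Theorem~\ref{thm:main}(iii). From now on $\sigma$, $R$, and $r_*$
are fixed.

\begin{corollary}[Convergence away from umbilic points]\label{cor:frozen}
Fix $p$, $s>0$, and $\phi\in C_c^\infty(B_{r_*/2}(p))$. As
$t_1,t_2\nearrow T$,
\[
 \int_{M_{t_2}}\phi\,\psi(\kappa/s)\dd\mu_{t_2}
 -\int_{M_{t_1}}\phi\,\psi(\kappa/s)\dd\mu_{t_1}\longrightarrow0,
\]
uniformly over the moving sheets over $B_{r_*}(p)$.
\end{corollary}

\begin{proof}
By linearity we may assume $0\le\phi\le1$. Let $t_1<t_2$, and apply
\eqref{eq:transport} with $I=[0,t_2]$. For every large $n$ the difference is
bounded by $Cs^{-2}n^{-2}+C_{n,s,\phi,\sigma}\Gamma(t_1)$. Let
$t_1\nearrow T$ and then $n\to\infty$.
\end{proof}

\subsection{Rigidity of the umbilic part}

We use the following theorem of Alexander \cite{Alexander}. A closed, locally
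rectifiable current with integer multiplicities and of bidimension $(k,k)$ on
a complex manifold is a holomorphic chain. That is, it is a locally finite
integer combination of irreducible $k$-dimensional subvarieties. No
positivity and no condition on the support are required.

\begin{lemma}[Two sheets that differ only at umbilic points]\label{lem:rigid}
Let $f,f'\colon U\to\Sph^3$ be bi-Lipschitz $W^{2,2}$ immersions of a disc,
each conformal for some constant metric. Let $B$ be a ball whose preimages
under $f$ and $f'$ are relatively compact in $U$. Put $M=f(U)\cap B$ and
$M'=f'(U)\cap B$. Suppose that $A^0_f=0$ almost everywhere on $M\setminus M'$
and $A^0_{f'}=0$ almost everywhere on $M'\setminus M$. Then each component of
$M$ either lies in $M'$, or lies in a round sphere and meets $M'$ in a set of
zero area.
\end{lemma}

\begin{proof}
Give $\R^4\times\Sph^2$ the almost complex structure
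$(X,\xi)\mapsto(X\nu,\xi\nu)$ at the point $(x,\nu)$. This is the integrable
twistor structure. Indeed, let $\CC$ act on pairs of quaternions by right
multiplication. Then $[a:b]\mapsto(ab^{-1},bib^{-1})$ is a diffeomorphism
from $\mathbb{CP}^3\setminus\{b=0\}$ onto $\R^4\times\Sph^2$ with complex
linear differential.

The lifts $f^\pm=(f,\pm\nu)$ belong to $W^{1,2}$. So
\[
 \mathsf T_f(\omega)=\int_U(f^+)^*\omega-\int_U(f^-)^*\omega
\]
defines an integer rectifiable two-current of finite mass in
$B\times\Sph^2$. It is closed. To see this, extend a compactly supported
one-form to $B\times\R^3$, apply Stokes' theorem to mollifications of
$f^\pm$, and use their strong $W^{1,2}$ convergence. At an umbilic point,
\eqref{eq:gauss} gives $d\nu(X\nu)=d\nu(X)\nu$. There $df^+$ is complex
linear and $df^-$ is antilinear. So the part of $\mathsf T_f$ over the
umbilic set is carried by positively oriented complex lines.

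At almost every point of $M\cap M'$ the two tangent planes agree. There
$\nu'=\pm\nu$, with the sign of the Jacobian of the transition map. By the
change of variables formula, $\mathsf T_f$ and $\mathsf T_{f'}$ agree over
$M\cap M'$. Hence $\mathsf T=\mathsf T_f-\mathsf T_{f'}$ is a closed
rectifiable current of bidimension $(1,1)$. It is positive over
$M\setminus M'$, negative over $M'\setminus M$, and zero elsewhere. By
Alexander's theorem it is a holomorphic chain.

Let $p\in M\setminus M'$. Both $M$ and $M'$ are closed in $B$. By
Lemma~\ref{lem:umbilic}, $M$ coincides near $p$ with an oriented round sphere
$\mathsf S$. The lift of $\mathsf S\cap B$ is a connected complex curve,
closed in $B\times\Sph^2$, and it agrees with $\mathsf T$ near $(p,\nu(p))$.
It is therefore an irreducible component of $\mathsf T$ with coefficient
$+1$. Consequently almost every point of $\mathsf S\cap B$ lies in
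$M\setminus M'$, and so $\mathsf S\cap B\subset M$. This subset is connected
and closed in $M$, and it is open by invariance of domain. It is thus the
component of $M$ through $p$.
\end{proof}

\subsection{Convergence of the trajectory}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By uniformization there is a unique diffeomorphism $\varphi_t$, isotopic to
the identity and fixing $0$, such that $f_t=F_t\circ\varphi_t$ is
$\tau_t$-conformal. The pair $(\tau_t,f_t)$ is continuous in $t$. We claim
that it is Cauchy as $t\nearrow T$ for the pseudometric
\[
 \mathbf d\bigl((\tau,f),(\tau',f')\bigr)
 =d_\HH(\tau,\tau')+\min_{a\in\Sigma}\|f(\cdot+a)-f'\|_\infty .
\]
Here $d_\HH$ is the hyperbolic distance. Note that $\mathbf d$ is unchanged
by a simultaneous change of marking.

\emph{Step 1: two nearby cluster surfaces.} If the claim fails, there are
$t_j\nearrow T$ and $\beta_0\in(0,1)$ such that after each time $t_j$ the
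path reaches distance $\beta_0$ from its position at $t_j$. By
Corollary~\ref{cor:compact}, we may change the marking for each $j$ and pass
to a subsequence so that $(\tau_{t_j},f_{t_j})\to(\tau,f)$. Fix a small
$\beta\in(0,\beta_0)$. Let $t_j'>t_j$ be the first time at which the distance
equals $\beta$.

For large $j$ we can choose translations $a_t$, piecewise constant on
$[t_j,t'_j]$, such that $a_{t_j}=0$ and $\tilde f_t=f_t(\cdot+a_t)$ satisfies
$\|\tilde f_t-f\|_\infty<2\beta$. We require this for both values at each
jump. A jump $a$ then satisfies $\|f(\cdot+a)-f\|_\infty<4\beta$. By
compactness, its distance from the group of periods of $f$ tends to zero with
$\beta$. Subtracting periods successively, we may assume that all jumps are
uniformly small when $\beta$ is small. Along a subsequence,
$(\tau_{t_j'},\tilde f_{t_j'})\to(\tau',f')$, where
\begin{equation}\label{eq:gap}
 \mathbf d\bigl((\tau,f),(\tau',f')\bigr)=\beta,\qquad
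 \|f-f'\|_\infty\le2\beta .
\end{equation}

\emph{Step 2: local comparison.} By Corollary~\ref{cor:compact} there is
$\varrho>0$ such that all $\tilde f_t$ are uniformly bi-Lipschitz on discs of
radius $2\varrho$, with images of intrinsic diameter less than $r_*/4$.
Neither $\varrho$ nor the bi-Lipschitz constant depends on $\beta$. Fix
$z\in\Sigma$ and let $U_z=\DD_\varrho(z)$. For small $\beta$, the sets
$\varphi_t(U_z+a_t)$, $t_j\le t\le t_j'$, lie in one moving sheet over
$B_{r_*}(f(z))$. This follows from continuity between the jumps, and from the
overlap of the two discs at each jump. By \eqref{eq:chord}, for small $r$ and
$\beta$, independent of $z$ and $j$, the part of this moving sheet over
$B'=B_r(f(z))$ is parametrized within $\DD_{\varrho/2}(z)$. Put
$M=f(U_z)\cap B'$ and $M'=f'(U_z)\cap B'$.

Pass to a diagonal subsequence such that, for each $l\in\mathbb N$, the
functions $\psi(l\kappa)$ of $\tilde f_{t_j}$ and $\tilde f_{t_j'}$ converge
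weak-$*$ in $L^\infty(\Sigma)$ to $\vartheta_l$ and $\vartheta_l'$. The area
densities converge in $L^1$. Corollary~\ref{cor:frozen} therefore gives
\[
 \int_{U_z}\phi(f)\,\vartheta_l\dd\mu_f
 =\int_{U_z}\phi(f')\,\vartheta_l'\dd\mu_{f'}
 \qquad\bigl(\phi\in C_c^\infty(B')\bigr).
\]
The right side defines a measure carried by $M'$. So every $\vartheta_l$
vanishes almost everywhere on $U_z\cap f^{-1}(M\setminus M')$. On that set
$\kappa_{t_j}\to0$ in measure, and hence $A^0_f=0$ almost everywhere. The same
holds with $f$ and $f'$ exchanged. Thus Lemma~\ref{lem:rigid} applies.

\emph{Step 3: global comparison.} Let $E=\{z:f(z)\in f'(U_z)\}$. If
$f(z)=f'(z')$ with $|z-z'|<2\varrho$, then \eqref{eq:gap} and the
bi-Lipschitz bound give $|z-z'|<\varrho/2$ for small $\beta$. So for $z$ near
$z_0$, we have $z\in E$ if and only if $f(z)\in f'(U_{z_0})$. By
Lemma~\ref{lem:rigid}, each point has a neighbourhood of one of two kinds.
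Either it lies in $E$, or it meets $E$ in a null set and $f$ is totally
umbilic on it. These conditions define disjoint open sets. By
Lemma~\ref{lem:umbilic}, the second is not all of $\Sigma$. Since $\Sigma$ is
connected, $E=\Sigma$.

The map $g(z)=(f'|_{U_z})^{-1}(f(z))$ is therefore defined on $\Sigma$. It is
locally bi-Lipschitz and homotopic to the identity, so it is an
orientation-preserving homeomorphism. As $f=f'\circ g$, it is conformal
almost everywhere from $g_\tau$ to $g_{\tau'}$, and hence biholomorphic.
Therefore $\tau=\tau'$ and $g$ is a translation. This contradicts
\eqref{eq:gap} and proves the claim.

\emph{Step 4: conclusion.} It follows that $\tau_t\to\tau_T$.
Corollary~\ref{cor:compact} now bounds $u_t$ in $L^\infty\cap W^{1,2}$ and
$f_t$ in $W^{2,2}$, in the original marking. Let $f_T$ be a cluster point. It
is a locally bi-Lipschitz $\tau_T$-conformal immersion. By the claim,
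$f_t\to f_T$ uniformly after composing each $\varphi_t$ with a translation.
The bounds then give (ii). The area densities converge in $L^1$ and the
tangent planes converge in measure. Since $\Var(F_t)=\Var(f_t)$, this gives
(i). Finally,
\begin{equation}\label{eq:energy}
 \Will(f_t)=\frac14\int_\Sigma
 \bigl|e^{-u_t}\Delta_{g_{\tau_t}}f_t\bigr|^2\dd x\dd y,
\end{equation}
and $e^{-u_t}\Delta_{g_{\tau_t}}f_t$ converges weakly in $L^2$ to the
corresponding expression for $f_T$. So $\Will(f_T)\le W_T$.
\end{proof}

\section{Endpoint regularity and global trajectories}\label{sec:infinite}

\subsection{Bounded dissipation}

The next statement was proved for Hopf profiles in
\cite[Corollary~7.7]{AJ}. For general tori of energy at most $8\pi$, the
regularity conclusion was obtained in \cite[Theorem~1.1(4)]{Jakob} under
further hypotheses, which include the energy identity and a bound for
$|A^0|$.

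\begin{proposition}[Endpoint energy identity]\label{prop:identity}
In the setting of Section~\ref{sec:unique}, suppose that
$\liminf_{t\nearrow T}\Diss(F_t)<\infty$. Then $f_T\in W^{4,2}$,
$\Will(f_T)=W_T$, and $f_t\to f_T$ strongly in $W^{2,2}$. If the lower limit
is zero, then $f_T$ is a smooth Willmore immersion.
\end{proposition}

\begin{proof}
Choose $t_j\nearrow T$ realizing the lower limit. By
Theorem~\ref{thm:main}(ii) and (iii), $[\kappa]$ is as small as we wish on all
discs of a fixed small radius. Lemma~\ref{lem:elliptic} then bounds $f_{t_j}$
in $W^{4,2}$. So $f_T\in W^{4,2}$, $f_{t_j}\to f_T$ in $C^2$, and
$\Will(f_T)=W_T$. The weak convergence in \eqref{eq:energy} is therefore
strong. Hence $\Delta_{g_{\tau_t}}f_t$ converges in $L^2$, and $f_t$ converges
in $W^{2,2}$. If $\Diss(F_{t_j})\to0$, then $G_{t_j}\to0$ in $L^2$, and $G=0$
for $f_T$. Elliptic regularity makes $f_T$ smooth.
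\end{proof}

\subsection{Finite dissipation length at low energy}

We use the following results on surfaces in $\R^3$.
\begin{enumerate}[label=(\alph*)]
\item Tori with $\Will\le E<8\pi$ have conformal classes in a compact subset
of moduli space. After M\"obius transformations, their metrics are
$e^{2u}g_0$ with $g_0$ flat and $\|u\|_\infty\le C(E)$
\cite[Theorems~4.1 and~5.1]{KSBounds}.
\item A complete conformal immersion $f$ of $\CC$ with $A\in L^2$ is proper,
and $|f(z)|/|z|^{k+1}$ and $e^{u(z)}/|z|^k$ have positive limits at infinity
for some integer $k\ge0$ \cite{MS}.
\item A closed Willmore surface with $A\in L^2$ and a single point
singularity of unit density is smooth \cite{KSRemovable}. A Willmore sphere
that is not round has energy at least $16\pi$ \cite{Bryant}.
\item For a smooth closed Willmore immersion $f$ there are
$\alpha\in(0,\frac12]$ and $C$ such that
$|\Will(\tilde f)-\Will(f)|^{1-\alpha}\le C\|G_{\tilde f}\|_{L^2}$ for all
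smooth $\tilde f$ sufficiently close to $f$ in $W^{4,2}$ \cite{CFS}.
\end{enumerate}

\begin{lemma}[Compactness at vanishing dissipation]\label{lem:PS}
Let $F_j$ be smooth umbilic-free tori with $\Will(F_j)\to E<8\pi$ and
$\Diss(F_j)\to0$. After stereographic projections, M\"obius transformations,
and reparametrizations, a subsequence converges in $W^{4,2}$ to a smooth
Willmore torus in $\R^3$.
\end{lemma}

\begin{proof}
Both $\Will$ and $\Diss$ are conformally invariant. By (a) we obtain
$\tau_j$-conformal immersions $f_j$ into $\R^3$, with $f_j(0)=0$, with
$\tau_j$ convergent, and with $u_j$ uniformly bounded. Testing the Gauss
equation with $u_j$ bounds $\|Du_j\|_2$. Let $\eps_0$ be the corresponding
constant of Lemma~\ref{lem:elliptic}. Let $\rho_j$ be the largest radius, not
exceeding a fixed small number, such that
$\int\kappa_j^2\dd\mu_j\le\eps_0^2/4$ on every flat disc of that radius.

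Suppose that $\rho_j\to0$ along a subsequence. We rescale at a disc where
equality holds and exclude the resulting limit by inversion, as in
\cite{KSRemovable}. By Lemma~\ref{lem:elliptic}, a subsequence converges in
$C^2_{\rm loc}$ and weakly in $W^{4,2}_{\rm loc}$ to a smooth conformal
Willmore immersion of $\CC$. It has bounded conformal factor, $A\in L^2$, and
$0<\int\kappa^2\dd\mu<16\pi$. So (b) applies with $k=0$. Inversion in a point
off the image gives a Willmore sphere with one singular point of unit
density. Its energy $4\pi+\frac12\int\kappa^2\dd\mu$ lies in $(4\pi,12\pi)$,
which contradicts (c).

Thus $\rho_j$ is bounded below, and Lemma~\ref{lem:elliptic} bounds $f_j$ in
$W^{4,2}$. A subsequence converges in $C^2\cap W^{3,2}$, and $G_j\to0$ in
$L^2$. The equations
\[
 \Delta_{g_{\tau_j}}H_j=e^{2u_j}(2G_j-\kappa_j^2H_j),\qquad
 \Delta_{g_{\tau_j}}f_j=e^{2u_j}H_jN_j
\]
show first that $H_j$ converges in $W^{2,2}$, and then that $f_j$ converges
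in $W^{4,2}$. The limit solves them with $G=0$ and is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The first two assertions follow from Section~\ref{sec:unique} and
Proposition~\ref{prop:identity}, since $\liminf_{t\to\infty}\Diss(F_t)=0$.

Let $E=W_\infty<8\pi$. We claim that there is an integer $j\ge2$ such that
every smooth umbilic-free torus $F$ satisfies
\[
 |\Will(F)-E|\le1/j\quad\Longrightarrow\quad
 |\Will(F)-E|^{1-1/j}\le j\sqrt{\Diss(F)} .
\]
Otherwise there are counterexamples $F_j$, and $\Diss(F_j)\to0$. Apply
Lemma~\ref{lem:PS}, and then (d) at the limit. Along the normalized
subsequence $\kappa_j$ is bounded, so $\|G_j\|_2\le C\sqrt{\Diss(F_j)}$. For
large $j$ this gives
\[
 |\Will(F_j)-E|^{1-1/j}\le|\Will(F_j)-E|^{1-\alpha}\le C\sqrt{\Diss(F_j)},
\]
a contradiction. Hence, at all late times with $W(t)>E$,
\[
 -\frac{\mathrm d}{\mathrm dt}(W-E)^{1/j}\ge j^{-2}\sqrt{-W'} .
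\]
If $W$ reaches $E$, then $W'=0$ from that time on. In either case the
dissipation length is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
A nonstationary trajectory has $W_T<W_0\le8\pi$. So Theorem~\ref{thm:main} or
Theorem~\ref{thm:infinite} applies, and $\Will(f_T)<8\pi$. By the Li--Yau
inequality for $W^{2,2}$ conformal immersions, each point has at most
$\Will(f_T)/(4\pi)$ preimages \cite[Section~2.2 and Theorem~3.1]{KuwertLi}.
Thus $f_T$ is injective. Being locally bi-Lipschitz, it is a bi-Lipschitz
embedding.
\end{proof}

\subsection{Finite endpoints and continuation}

\begin{remark}[Rates and the normal gauge]
Under \eqref{eq:un}, \cite[Theorem~1.1]{AJ} also gives explicit rates, and
total-variation convergence of $\mu_t$ in the original parametrization. Those
estimates depend on the lower bound in \eqref{eq:un}, and we do not claim
them without it. Theorem~\ref{thm:main} gives total-variation convergence of
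the reparametrized measures $\varphi_t^*\mu_t$, with no rate.
\end{remark}

\begin{remark}[Remaining questions]
We do not decide whether the maximal time can be finite. The endpoint $f_T$
may have umbilic points or fail to be smooth. The identity $\Will(f_T)=W_T$
remains open when $\Diss(F_t)\to\infty$ as $t\nearrow T$. Convergence of
general global trajectories with $W_\infty\ge8\pi$ is proved here only under
finite dissipation length.
\end{remark}

\end{document}
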